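\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4-1}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\title{Maximum Cooling Power of a Single-Qubit Maxwell's Demon at Given Efficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast Maxwell's demon can cool an Ohmic bath through a single qubit. The demon may use arbitrarily fast driving, any measurements and feedback, and a quantum memory of any size. We work with the spin-boson Hamiltonian and make no Born, Markov or adiabatic approximation. For every coupling strength and duration, we prove a ceiling on the cooling power and a finite-time correction to the Landauer limit, with explicit constants that do not depend on the protocol. To leading order in the coupling we find the maximum power at each efficiency. It is attained by a cycle with deliberately noisy measurements at a fixed level spacing below $3k_BT$, which needs no passage through a level crossing.
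\end{abstract}

\maketitle

A demon that fills one bit of its memory can draw at most $k_BT\ln2$ of heat from a bath at temperature $T$ \cite{landauer}. Pekola, Golubev and Averin showed that a qubit swept to an avoided crossing, measured and swept back can approach this limit \cite{pga}. They used a master equation to estimate the losses of that cycle at finite speed. Qubit demons have since been built \cite{experiments}, and the trade-off between their power and efficiency has been explored by numerical optimization \cite{numerical}. For Markovian dynamics there are also general inequalities \cite{markov}, recently extended to quantum feedback \cite{liu}, and the optimal cycles of two-level heat engines are known \cite{otto}.

Less is known beyond master equations. The bounds for one-dimensional channels \cite{pendry} and lattice baths \cite{shiraishi} have leading coefficients that do not decrease with the coupling. Other results concern steady-state transport \cite{taylor}, a slowly driven resonant level \cite{rolandi}, or classical Langevin systems with memory \cite{funo}. Trade-offs for quantum information engines at arbitrary coupling were recently named as an open direction \cite{honma}. In this Letter we derive such a trade-off for every demon that touches the bath through one qubit, and we find the optimum among all these demons at weak coupling.

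We set $\hbar=k_B=T=1$, so that power is measured in units of $(k_BT)^2/\hbar$. Let $Q$ be the mean heat \emph{extracted} from the bath in time $\tau$, and $\Delta S$ the entropy gained by the qubit and the memory together. The cooling power is $Q/\tau$ and the efficiency is $Q/\Delta S$. Unit efficiency is the Landauer limit.

We begin with the optimal cycle, treated for the moment by the golden rule. The level spacing $E$ is held fixed. The excitation rate is
\begin{equation}\label{rate}
\Gamma(E)=\frac{g^2E}{e^E-1}\,\frac{1}{(1+E^2/E_c^2)^2},
\end{equation}
and the relaxation rate is $\Gamma(-E)=e^E\Gamma(E)$. These are the rates of Ref.~\cite{pga}, supplied with a cutoff $E_c\ge16$. The memory is a tape of bits, each equal to 1 with probability $p=f(y)\equiv1/(e^y+1)$. At regular intervals the demon adds the state of the qubit, modulo 2, to a fresh bit. This is a measurement with error probability $p$. The demon applies a $\pi$-pulse if the result is 1, and then adds the state of the qubit to the same bit again. The three steps swap the qubit with the bit. When they are repeated often, the excited-state population stays at $p$, and the net rate of absorption is
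\begin{equation}\label{j}
j(E,y)=\Gamma(E)(1-p)-\Gamma(-E)p=\Gamma(E)\frac{1-e^{E-y}}{1+e^{-y}} .
\end{equation}
Heat leaves the bath at the rate $Ej$ and entropy enters the tape at the rate $yj$. The efficiency is $\eta=E/y$, and the best power of this cycle is
\begin{equation}\label{Pi}
\Pi(\eta)=\max_{E>0}\;E\,\Gamma(E)\,\frac{1-e^{E-E/\eta}}{1+e^{-E/\eta}} .
\end{equation}
For large $E_c$ and $\eta=0^+$, $0.5$, $0.8$, $0.9$, this formula gives $\Pi/g^2=0.648$, $0.532$, $0.250$, $0.130$, at $E\simeq1.6$, $2.1$, $2.6$, $2.8$. Near the Landauer limit $\Pi\simeq1.35\,g^2(1-\eta)$. The cycle combines two known ideas, the information tape \cite{tape} and the infinitesimal Otto cycle \cite{otto}. The new point will be that no demon does better.

The golden rule cannot establish this. A demon may act faster than the bath loses its memory, a regime in which anomalous cooling and enhanced power have been predicted \cite{kurizki}. It may also entangle a large memory with the bath. We therefore start from
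\begin{equation}\label{H}
H(t)=H_D(t)+\sigma X+H_B .
\end{equation}
Here $D$ consists of the qubit and a memory of any finite dimension, and $\sigma$ is a Pauli operator of the qubit. The force $X$ is linear in the oscillators of $H_B$, with $\langle X(t)X(0)\rangle=C_0(t)$, where
\begin{equation}\label{C}
C_\lambda(t)=\int\frac{dE}{2\pi}\,\Gamma(E)\,e^{\lambda E+iEt},\qquad 0\le\lambda<1 .
\end{equation}
The control $H_D(t)$ is arbitrary and may include instantaneous gates. Measurements and feedback are gates between the qubit and the memory. The initial state is $\rho\otimes\rho_B$, with $\rho$ arbitrary and $\rho_B$ thermal. We define $Q$ as the decrease of $\langle H_B\rangle$, and $\Delta S=S(\rho')-S(\rho)$, where $\rho'$ is the final state of $D$. The second law then reads $Q\le\Delta S$ \cite{esposito}. Decoherence of the record amounts to averaging over unitary protocols. By concavity of the entropy, it preserves all the upper bounds below.

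In the interaction picture a protocol is a piecewise continuous family $A(t)$ of operators on $D$, the images of $\sigma$. We use only that $A(t)=A(t)^\dagger$ and $A(t)^2=1$. With $U$ the propagator in this picture, consider the map
\begin{equation}\label{N}
\mathcal N_\lambda R=\Tr_B\big[e^{-\lambda H_B}U(R\otimes e^{\lambda H_B}\rho_B)U^\dagger\big].
\end{equation}
Wick's theorem expresses it through the influence functional with a counting field \cite{influence}:
\begin{eqnarray}
&&\mathcal N_\lambda=\mathcal Te^{\Phi},\nonumber\\
&&\Phi=\int_0^\tau\! dt\int_0^t\! ds\sum_{a,b=L,R}K_{ab}(t-s)A_a(t)A_b(s),\label{Phi}\\
&&K_{LL}=K_{RR}^*=-C_0,\qquad K_{RL}=K_{LR}^*=C_\lambda .\nonumber
\end{eqnarray}
The maps $A_L$ and $A_R$ multiply by $A$ from the left and from the right, and $\mathcal T$ orders them in time. We call $|\Phi|=\iint\sum|K_{ab}|$ the weight of $\Phi$. In every Schatten norm $\|R\|_q=(\Tr|R|^q)^{1/q}$, the $n$th term of the series is bounded by $|\Phi|^n/n!$. Relations derived for finitely many oscillators therefore pass to the continuum limit.

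Consider first the power alone. We have $Q=\partial_\lambda\Tr\mathcal N_\lambda\rho|_{\lambda=0}$. The derivative inserts one $A_L$ and one $A_R$ into Eq.~\eqref{Phi}, which produces a correlator of the exact Heisenberg operators $\sigma_H(t)$:
\begin{equation}\label{MW}
Q=\int\frac{dE}{2\pi}E\,\Gamma(E)\langle\sigma_E^\dagger\sigma_E\rangle,\quad
\sigma_E=\int_0^\tau\! dt\,e^{-iEt}\sigma_H(t).
\end{equation}
The correlator is nonnegative. By Parseval's identity and $\sigma_H^2=1$, its integral over $dE/2\pi$ equals $\tau$. Hence, for any $g$, $\tau$ and protocol,
\begin{equation}\label{ceiling}
Q/\tau\le\max_E E\,\Gamma(E)\le0.648\,g^2 .
\end{equation}
A different sum rule was used in a similar way for stationary currents in Ref.~\cite{taylor}.

To include the entropy, let $r_i$ and $r'_k$ be the eigenvalues of $\rho$ and $\rho'$. Imagine measuring $D$ in the corresponding eigenbases at the beginning and at the end, together with the bath energies $\mathcal E$ and $\mathcal E'$ \cite{counting}. For $0<\delta<1$, the random variable $\lambda(\mathcal E-\mathcal E')+\delta\ln(r'_k/r_i)$ has mean $\lambda Q-\delta\Delta S$. Its exponential has mean $\Tr[\rho'^{\,\delta}\mathcal N_\lambda(\rho^{1-\delta})]$. Put $q=1/(1-\delta)$, so that $\|\rho^{1-\delta}\|_q=\|\rho'^{\,\delta}\|_{1/\delta}=1$. The inequalities of Jensen and H\"older give
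\begin{equation}\label{key}
\lambda Q-\delta\,\Delta S\le\ln\|\mathcal N_\lambda\|_{q\to q}.
\end{equation}
The right side is the norm of a linear map, and it can be bounded independently of the size of the memory.

For $\delta=1/2$ this can be done at any coupling. The operators on $D$ form a Hilbert space with norm $\|\cdot\|_2$, on which $A_L$ and $A_R$ are Hermitian. Define $G_{ab}(t)=-K_{ab}(t)$ for $t>0$, and $G_{ab}(-t)=G_{ba}(t)^*$. Suppose for a moment that the matrix $\hat G(E)=\int dt\,G(t)e^{-iEt}$ is positive semidefinite for all $E$. Then $G_{ab}(t-s)$ is the vacuum correlator $\langle Y_a(t)Y_b(s)\rangle$ of two Hermitian free fields, and Wick's theorem gives
\begin{equation}\label{vacuum}
\mathcal Te^\Phi=\langle{\rm vac}|\,\mathcal Te^{-i\int dt\,(A_LY_L+A_RY_R)}\,|{\rm vac}\rangle .
\end{equation}
This is a block of a unitary operator, so its norm is at most one.

Now suppose only that $\hat G(E)+\nu\ge0$ for a constant $\nu$. Apply the same argument to the spectrum $[\hat G(E)+\nu]/(1+E^2/\Lambda^2)$. Its correlator is $G*w_\Lambda+\nu w_\Lambda$, with $w_\Lambda(t)=(\Lambda/2)e^{-\Lambda|t|}$. As $\Lambda\to\infty$, the first term tends to $G$. The second adds the number $-(\nu/2)\int dt\,(A_L^2+A_R^2)=-\nu\tau$ to the exponent. The weights stay bounded, so the limit can be taken term by term, and
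\begin{equation}\label{norm2}
\|\mathcal N_\lambda\|_{2\to2}\le e^{\nu\tau}.
\end{equation}

It remains to find $\nu$. Write $\lambda=\frac12+\mu$, $\tilde\Gamma=[\Gamma(E)\Gamma(-E)]^{1/2}$, and
\begin{equation}\label{chi}
\chi(E)=2\int_0^\infty dt\,e^{iEt}\,{\rm Im}\,C_\lambda(t).
\end{equation}
Equation \eqref{C} gives ${\rm Im}\,\chi=\tilde\Gamma\sinh\mu E$. The diagonal entries of $\hat G$ are $\Gamma(\pm E)$. Since $G_{RL}(t)=-C_\lambda(|t|)$, the off-diagonal entry is $-\tilde\Gamma\cosh\mu E-i\,{\rm Re}\,\chi$. Thus $\det\hat G=-|\chi|^2$, and $\hat G+\nu$ has nonnegative trace and determinant if
\begin{equation}\label{nu}
\nu=\sup_E\frac{|\chi(E)|^2}{\Gamma(E)+\Gamma(-E)} .
\end{equation}
This expression is of second order in $\mu$. It does not rely on the Ohmic form of $\Gamma$, and it resembles the coefficient found for classical baths in Ref.~\cite{funo}. For the rates \eqref{rate}, Appendix I shows that $\nu\le\frac12g^2\tan^2\pi\mu$. We conclude that every demon, at any $g$ and $\tau$, obeys
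\begin{equation}\label{exact}
(1+2\mu)Q-\Delta S\le g^2\tau\tan^2\pi\mu,\qquad|\mu|<\tfrac12 .
\end{equation}

The case $\mu=0$ is the second law. For $Q\ge0$ choose instead $\mu=Q/(\pi^2g^2\tau)$. By Eq.~\eqref{ceiling}, $\pi\mu<0.207$, so that $\tan^2\pi\mu\le1.03(\pi\mu)^2$. Therefore
\begin{equation}\label{landauer}
\Delta S-Q\ge\frac{Q^2}{10.2\,g^2\tau}.
\end{equation}
For example, extracting the heat $r\ln2$ with $\Delta S\le\ln2$ takes a time of at least $r^2\ln2/[10.2\,g^2(1-r)]$, however the pulses are shaped. Negative $\mu$ covers erasure. For $\Delta S=-\ln2$, the choice $\mu=-\ln2/(\pi^2g^2\tau)$ shows that the heat released is at least $\ln2+(\ln2)^2/(\pi^2g^2\tau)+O[(g^2\tau)^{-2}]$.

We can now state the limits on power at given efficiency. Let $P_{\max}(\eta)$ be the supremum of $Q/\tau$ over all memories, initial states, protocols and durations with $Q\ge\eta\,\Delta S$. Equations \eqref{ceiling} and \eqref{landauer} give, at any coupling,
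\begin{equation}\label{allg}
P_{\max}(\eta)\le g^2\min\Big\{0.648,\;10.2\,\frac{1-\eta}{\eta}\Big\}.
\end{equation}
A sharp result follows from Eq.~\eqref{key} with small $\lambda$ and $\delta$. For each $0<\eta<1$ and all sufficiently small $g$,
\begin{equation}\label{main}
\Pi(\eta)-c_\eta\,g^3\le P_{\max}(\eta)\le\Pi(\eta)+\frac{c\,g^{5/2}}{1-\eta},
\end{equation}
where $c$ depends only on $E_c$, and $c_\eta$ only on $E_c$ and $\eta$. The upper bound is proved in Appendix II. The lower bound is proved in Appendix III, using the tape cycle run for an arbitrarily long time. Since $\Pi\propto g^2$, Eq.~\eqref{Pi} is the optimum over all demons to leading order in the coupling. Fast driving, coherence and quantum memory bring no gain at this order.

Two questions remain open. We have not determined $P_{\max}$ at strong coupling, where we have only the bound \eqref{allg}. We also do not claim that the constant $10.2$ is optimal; Eq.~\eqref{main} shows that it cannot be lowered below about $1.35$.

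We close with the numbers for the superconducting qubit of Ref.~\cite{pga}, with $T=100$ mK, $g^2=10^{-3}$, and a level spacing tunable from $2$ to $10$. The unit $g^2(k_BT)^2/\hbar$ is then 18 aW. The operating point suggested there extracts about 80\% of the adiabatic heat $0.365$ in a time $\tau\sim10^4$. This is a power of roughly $0.03g^2$, or 0.5 aW. Equation \eqref{Pi} gives the same power at an efficiency above $0.97$. At $\eta=0.8$ it gives 4.5 aW, with $p\simeq0.037$ and a spacing $E\simeq2.6$ that lies within the range of the device. These are leading-order figures, and the corrections in Eq.~\eqref{main} need not be small at this coupling. The swaps must also be fast compared with the relaxation time, which is easier to arrange for smaller $g$. The ceiling \eqref{ceiling} has no such corrections: within the model \eqref{H}, no control of this qubit can extract more than 12 aW.

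\section{Appendix I: Evaluation of the bound for the Ohmic bath}

Without the cutoff, Eq.~\eqref{C} follows from $\int dE\,Ee^{zE}/(e^E-1)=\pi^2/\sin^2\pi z$, valid for $0<{\rm Re}\,z<1$. The result is
\begin{equation}
C^{\infty}_\lambda(t)=\frac{\pi g^2}{2\cosh^2\pi(t-i\mu)} .
\end{equation}
Its integral over $t>0$ is $\frac12g^2(1+i\tan\pi\mu)$. Its imaginary part $I^\infty(t)$ is odd and has the sign of $\sinh2\pi t\,\sin2\pi\mu$. Hence $\int_{-\infty}^\infty|I^\infty|\,dt=b$, where $b=g^2|\tan\pi\mu|$.

With the cutoff, $I={\rm Im}\,C_\lambda=I^\infty*w_{E_c}*w_{E_c}$. Since $\int w_{E_c}=1$ and $\int|\dot w_{E_c}|=E_c$, we have $\int|I|\le b$ and $\int|\ddot I|\le E_c^2b$. The first of these gives $|\chi|\le b$. Two integrations by parts, with $I(0)=0$, give
\begin{equation}
\chi(E)=\frac{2}{E^2}\int_0^\infty dt\,(1-e^{iEt})\,\ddot I(t).
\end{equation}
Thus also $|\chi|\le2b/v$, where $v=E^2/E_c^2$. It follows that
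\begin{equation}\label{ratio}
\frac{|\chi|^2}{\Gamma(E)+\Gamma(-E)}\le\frac{b^2}{g^2}\,
\frac{(1+v)^2\min(1,4/v^2)}{E\coth(E/2)} .
\end{equation}

In the last fraction, the square of the numerator is at most $\min[(1+v)^4,81]$. By convexity on $0\le v\le2$, this is at most $1+40v$, which is at most $1+E^2/6$ for $E_c\ge16$. For the denominator, $\sinh x/x\le e^{x^2/6}$ implies
$x^2\coth^2x=x^2+x^2/\sinh^2x\ge1+2x^2/3$.
Its square is therefore at least $4(1+E^2/6)$. The fraction does not exceed $1/2$, and $\nu\le\frac12g^2\tan^2\pi\mu$.

\section{Appendix II: Upper bound at weak coupling}

Let $g\le1/4$, $0<\lambda\le1/2$ and $\delta=\theta\lambda$, with $0<\theta<1$. In this Appendix, the constants implied by $O(\cdot)$ depend only on $E_c$. The functions $\Gamma e^{\lambda E}$ and $E\Gamma e^{\lambda E}$ and their first three derivatives are integrable, uniformly for $0\le\lambda\le1/2$. Therefore
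\begin{equation}\label{decay}
|C_\lambda(t)|+|\partial_\lambda C_\lambda(t)|\le O(g^2)/(1+|t|^3).
\end{equation}
We cut the evolution into intervals, bound the norm on each, and optimize the result.

\emph{Cutting the evolution.} Consider exponents of the form \eqref{Phi} with general kernels $K_{ab}(t,s)$. Let $M[\Phi]$ be the supremum of $\|\mathcal Te^\Phi\|_{q\to q}$ over all memories and protocols, at fixed kernel. We claim that
\begin{equation}\label{stability}
M[\Phi+\Psi]\le e^{|\Psi|}M[\Phi].
\end{equation}
Related estimates in the trace norm appear in Ref.~\cite{errors}.

To prove Eq.~\eqref{stability}, expand in powers of $\Psi$. It suffices to show that inserting any number of factors $A_a(t_k)$ into $\mathcal Te^\Phi$ gives a map of norm at most $M[\Phi]$. Inserting a gate $R\mapsto VRV^\dagger$ only replaces $A(t)$ by $V^\dagger A(t)V$ at later times and rotates the final operator. Maps with inserted gates thus obey this bound. Now add one qubit to the memory. For each $A_L(t_k)$, insert the gate that applies $A(t_k)$ when the new qubit is in $|0\rangle$. For each $A_R(t_k)$, insert the gate that applies it when the new qubit is in $|1\rangle$. On the operators $|0\rangle\langle1|\otimes R$, these gates act exactly as the one-sided factors. This proves the claim.

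Divide $[0,\tau]$ into $n=\lceil g\tau\rceil$ intervals of equal length $\ell\le1/g$. Let $\Psi$ contain the terms of $\Phi$ in which $t$ and $s$ lie in different intervals. Each of the $n-1$ boundaries contributes a weight of at most $\int_0^\infty dt\,t\sum|K_{ab}(t)|=O(g^2)$. Hence $|\Psi|=O(g^3\tau)$.

Once $\Psi$ is removed, the map is a product of $n$ factors, each with an exponent of weight $O(g^2\ell)$. Each factor differs from $e^{\mathcal L}$ by $O(g^4\ell^2)$ in norm, where $\mathcal L$ is its first-order term. This term is the coarse-grained generator \cite{schaller}
\begin{equation}\label{L}
\mathcal LR=-BR-RB^\dagger+\int\frac{dE}{2\pi}\Gamma(E)e^{\lambda E}A_ERA_E^\dagger .
\end{equation}
Here $A_E=\int dt\,e^{-iEt}A(t)$ and $B=\iint_{t>s}C_0(t-s)A(t)A(s)$, with the time integrals restricted to the interval. These operators satisfy $A_E^\dagger=A_{-E}$ and
\begin{equation}\label{sumrule}
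B+B^\dagger=\int\frac{dE}{2\pi}\Gamma(E)A_E^\dagger A_E,\quad
\int\frac{dE}{2\pi}A_E^\dagger A_E=\ell .
\end{equation}

\emph{Norm on one interval.} Let $R$ be Hermitian and evolve by $\dot R=\mathcal LR$. Denote its eigenvalues by $R_i$ and its eigenvectors by $|i\rangle$, and put $x_i=|R_i|^q$. Then
\begin{eqnarray}
&&\frac1q\frac{d}{dt}\Tr|R|^q=\Tr\big[{\rm sgn}(R)|R|^{q-1}\mathcal LR\big]\label{growth}\\
&&\le\sum_{i,k}\int\frac{dE}{2\pi}|\langle i|A_E|k\rangle|^2\,\Gamma(E)
\big[e^{\lambda E}x_i^\delta x_k^{1-\delta}-x_k\big].\nonumber
\end{eqnarray}
The terms $(i,k,E)$ and $(k,i,-E)$ have the same squared matrix element. Their remaining factors add up to $(x_i+x_k)F(E,y)$, where $y=\ln(x_k/x_i)$ and
\begin{eqnarray}
&&F=u(e^z-1)+d(e^{-z}-1),\quad z=\lambda(E-\theta y),\nonumber\\
&&u=\Gamma(E)[1-f(y)],\quad d=\Gamma(-E)f(y).
\end{eqnarray}
Vanishing $x_i$ are included by continuity. Let $\psi=\sup_{E,y}F\ge0$. By Eq.~\eqref{sumrule}, the right side of Eq.~\eqref{growth} is at most $\ell\psi\Tr|R|^q$. Thus $\|e^{\mathcal L}R\|_q\le e^{\ell\psi}\|R\|_q$. The same bound follows for any $R$ by applying it to the Hermitian operator $|0\rangle\langle1|\otimes R+|1\rangle\langle0|\otimes R^\dagger$. Multiplying the $n$ factors and using Eq.~\eqref{stability}, we obtain
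\begin{equation}\label{normq}
\ln\|\mathcal N_\lambda\|_{q\to q}\le\tau\,[\psi+O(g^3)].
\end{equation}

\emph{Expansion in $\lambda$.} The function $F$ is invariant under $(E,y)\to(-E,-y)$, so to bound $\psi$ we may assume $z>0$ and $F>0$. Since $F=(e^z-1)(u-de^{-z})$, this requires $d<ue^z$, that is, $y>E-z$. Substituting into the definition of $z$ gives $(1-\theta\lambda)z<\lambda(1-\theta)E$. Hence $0<z<\lambda E$. Taylor's formula now yields
\begin{eqnarray}
F&\le& z(u-d)+\tfrac12z^2(ue^z+d)\nonumber\\
&\le&\lambda(E-\theta y)\,j(E,y)+\lambda^2E^2e^{E/2}\Gamma(E).
\end{eqnarray}
The last term is $O(\lambda^2g^2)$ uniformly in $E>0$. We insert this into Eqs.~\eqref{normq} and \eqref{key}, divide by $\lambda$, and set $\lambda=\sqrt g$. The result, for every demon, is
\begin{eqnarray}
&&Q-\theta\,\Delta S\le\tau\,[\phi(\theta)+O(g^{5/2})],\label{linear}\\
&&\phi(\theta)=\sup_{E,y}\,(E-\theta y)\,j(E,y).\nonumber
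\end{eqnarray}

\emph{Choice of $\theta$.} Up to the symmetry just used, $(E-\theta y)j$ is positive only in the cone $0<\theta y<E<y$. Along any ray $y/E={\rm const}>1$,
\begin{equation}
\frac{d\ln(Ej)}{dE}\le\frac3E-1-\frac{1}{e^E-1}+\frac{yf(y)}{E}.
\end{equation}
For $E\ge3$ we have $yf(y)\le Ef(E)$, so the right side is negative. The maximum in Eq.~\eqref{Pi} is therefore attained at some $E_*<3$, and the supremum $\phi$ can be restricted to the part of the cone with $E\le3$. On this convex set,
\begin{eqnarray}
\ln[(E-\theta y)j]&=&\ln(E-\theta y)+\ln\Gamma(E)\nonumber\\
&&+\ln(1-e^{E-y})-\ln(1+e^{-y})
\end{eqnarray}
is concave term by term. For $\ln\Gamma$, the Ohmic factor has second derivative $-E^{-2}+[2\sinh(E/2)]^{-2}<0$, and the logarithm of the cutoff factor is concave for $E<E_c$.

Put $y_*=E_*/\eta$, and evaluate at $(E_*,y_*)$ the quantity
\begin{equation}
\xi=y\,\partial_y\ln j=\frac{y}{e^{y-E}-1}+yf(y)\le\frac{1}{1-\eta}+1 .
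\end{equation}
Choose $\theta=\eta\xi/(1+\xi)$. Then the $y$ derivative of $(E-\theta y)j$ vanishes at $(E_*,y_*)$. So does the derivative along the ray $y=E/\eta$, on which the function equals $(1-\theta/\eta)Ej$. By concavity of the logarithm of the function, this point is its global maximum, and $\phi(\theta)=(1-\theta/\eta)\Pi(\eta)$.

Finally, $Q\ge\eta\Delta S$ implies $Q-\theta\Delta S\ge(1-\theta/\eta)Q$. Since $(1-\theta/\eta)^{-1}=1+\xi\le3/(1-\eta)$, Eq.~\eqref{linear} gives the upper bound in Eq.~\eqref{main}.

\section{Appendix III: The tape cycle in the exact dynamics}

Take $\sigma$ transverse to the qubit Hamiltonian, and swap at intervals $\ell=1/g$. Equivalently, $N=\tau/\ell$ two-level systems, each with initial excited population $p$, are coupled to the bath in turn. During the $m$th interval, $A(t)=e^{iEt}|1\rangle\langle0|_m+{\rm h.c.}$, up to an irrelevant phase. We need estimates that are uniform in $m$.

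Let $\Phi_m$ be the exponent \eqref{Phi} for the first $m$ intervals, and let $\rho_m=\mathcal Te^{\Phi_m}\rho$ at $\lambda=0$. Write $\Phi_m=\Phi_{m-1}+\mathcal L_m+\Psi_m$, where $\mathcal L_m$ has both times in the $m$th interval and $\Psi_m$ has one. By Eq.~\eqref{decay}, $\mathcal L_m$ and its $\lambda$ derivative have weight $O(g)$, while $\Psi_m$ and its derivative have weight $O(g^2)$.

At $\lambda=0$, the map $\mathcal Te^{\Phi_{m-1}}$ with any factors $A_a$ inserted is a contraction in the trace norm. Indeed, it multiplies $R\otimes\rho_B$ by unitaries from both sides and takes a partial trace. Expanding in $\mathcal L_m+\Psi_m$ therefore gives
\begin{equation}\label{step}
\rho_m=(1+\mathcal L_m)\rho_{m-1}+O(g^2)
\end{equation}
in the trace norm. The correlators in Eq.~\eqref{MW} with both times before the $m$th interval do not depend on the later evolution. The heat extracted during this interval is thus
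\begin{eqnarray}
Q_m&=&\Tr\,\mathcal T\big[\partial_\lambda(\mathcal L_m+\Psi_m)\,e^{\Phi_m}\big]\rho\nonumber\\
&=&\Tr\big[(\partial_\lambda\mathcal L_m)\rho_{m-1}\big]+O(g^2).\label{heatstep}
\end{eqnarray}

In $\rho_{m-1}$ the $m$th system is still in its initial state, so Eqs.~\eqref{step} and \eqref{heatstep} can be evaluated from Eq.~\eqref{L}. Let $W(\omega)$ be $\Gamma(\omega)$ or $\omega\Gamma(\omega)$, and let $\check W(t)=\int(d\omega/2\pi)W(\omega)e^{i\omega t}$. By Eq.~\eqref{decay},
\begin{eqnarray}
\int\frac{d\omega}{2\pi}W(\omega)|\langle1|A_\omega|0\rangle|^2
&=&\int_{-\ell}^{\ell}dt\,(\ell-|t|)\check W(t)e^{-iEt}\nonumber\\
&=&\ell\,W(E)+O(g^2).
\end{eqnarray}
The reverse transition gives $\ell\,W(-E)+O(g^2)$. Hence the $m$th system leaves with population $p_m=p+\ell j+O(g^2)$, and $Q_m=\ell Ej+O(g^2)$.

Let $h$ be the binary entropy, for which $h'(p)=y$. The entropy of the $m$th system is at most $h(p_m)$. Subadditivity and the concavity of $h$ then give $\Delta S\le\sum_m[h(p_m)-h(p)]\le y\sum_m(p_m-p)$. Thus, uniformly in $N$ and for bounded $E$ and $y$,
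\begin{equation}
Q/\tau=Ej+O(g^3),\qquad\Delta S/\tau\le yj+O(g^3).
\end{equation}
Take $E=E_*$ and $y=E_*/\eta-c'g$. For small $g$, the current $j$ is bounded below by a positive multiple of $g^2$. A sufficiently large constant $c'$ therefore ensures $Q\ge\eta\Delta S$. The power is then $\Pi(\eta)+O(g^3)$, which proves the lower bound in Eq.~\eqref{main}.

\end{document}
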